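\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb,amsfonts,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\pp}{\mathsf{p}}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Twisted Hochschild cohomology of the Weyl algebra]{Twisted Hochschild cohomology of the Weyl algebra\\ and fixed points at infinity}
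\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Lefschetz theorem for the Hochschild cohomology of the Weyl algebra $A_n$ twisted by an arbitrary endomorphism. The Euler characteristic and a vanishing range are read off from the fixed points of the classical limit $\phi$, including those at infinity. If $|x|\,|\phi(x)-x|$ stays away from zero for large $x$, the cohomology lies in degree $2n$ and its dimension is the number of fixed points. The power of $|x|$ in this condition is optimal for $n\geq2$. All classes are represented by explicit cocycles. We also determine the cohomology for all tame automorphisms and for smash products with arbitrary groups of affine symplectic transformations.
\end{abstract}

\maketitle

\section{Introduction}

Let $A_n$ be the complex Weyl algebra, with generators $y^1,\ldots,y^{2n}$ and relations
$$
y^j\ast y^k-y^k\ast y^j=\pi^{jk}\,,
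$$
where $\pi$ is the standard symplectic matrix. An endomorphism $g$ of $A_n$ gives a bimodule $A_ng$, namely the space $A_n$ with the actions $m\mapsto a\ast m\ast g(b)$. The groups $HH^\bullet(A_n,A_ng)$ are the building blocks for the cohomology of smash products, and the top one is dual to the space of $g$-twisted traces.

For a linear diagonalizable $g$ these groups are well understood. Alev, Farinati, Lambre and Solotar \cite{AFLS} (see also \cite{Pi}) found a single class, whose degree is the codimension of the fixed subspace. Explicit cocycles were given by Feigin, Felder and Shoikhet \cite{FFS} and by Pflaum, Posthuma and Tang \cite{PPT}. Sharapov and Skvortsov \cite{SS} derived them from the Vasiliev resolution for every diagonalizable $g$ and for smash products with finite linear groups. These computations rely on $g$ preserving the degree filtration, which a general automorphism does not.

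In this paper we drop all assumptions on $g$, even invertibility. Reduction modulo large primes attaches to $g$ a polynomial map $\phi$ of $\CC^{2n}$, called a classical limit \cite{Ts}, \cite{BK}. Our main result, Theorem \ref{main}, relates the cohomology to the fixed points of $\phi$. In particular, if
\begin{equation}\label{mal}
\liminf_{|x|\to\infty}\;|x|\,|\phi(x)-x|>0\,,
\end{equation}
then
\begin{equation}\label{conc}
HH^\bullet(A_n,A_ng)\simeq HH^{2n}(A_n,A_ng)\simeq\CC^{\mu}\,,
\end{equation}
where $\mu$ counts the fixed points with multiplicities. Every $g$ satisfies (\ref{mal}) after composition with a generic translation. One might hope that (\ref{conc}) holds whenever the fixed set is finite. We prove this for automorphisms of $A_1$. For $n\geq2$ it is false, even if (\ref{mal}) is assumed with $|x|^{1+\varepsilon}$ in place of $|x|$. Sequences violating (\ref{mal}) define fixed points at infinity. Taking them into account, we obtain a vanishing theorem and a Lefschetz formula valid for every $g$.

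The explicit cocycles of \cite{SS} also extend to every $g$. We write them down for all affine symplectic maps, diagonalizable or not, and treat smash products with arbitrary groups of such maps. Appendix \ref{A} describes all the groups topologically when $g$ is tame. One case remains incomplete: if $g$ is not tame and its fixed locus, with infinity included, has positive dimension, we do not determine the individual dimensions inside the range allowed by Theorem \ref{main}.

The proof builds on several earlier ideas. The support of a $D$-module over the center in characteristic $p$ was studied by Kontsevich \cite{Ko} and Bitoun \cite{Bi}. Its degeneration to the characteristic cycle is proposed in \cite{Ko}, where the threshold $O(1/|x|)$ also appears for plane curves. Its use in computing de Rham cohomology goes back to Ogus and Vologodsky \cite{OV}. Logarithmic lattices lead to index formulas in terms of conical characteristic cycles in the work of Xiao \cite{Xi} and of Wu and Zhou \cite{WZ}, and Lemma \ref{lattice} below follows the comparison argument of \cite{WZ}. When $g$ is conjugation by $e^f$, with $f$ a polynomial in commuting generators, (\ref{mal}) is a form of Malgrange's condition and (\ref{conc}) belongs to the known topology of polynomial maps \cite{Br}, \cite{DS}, \cite{Pa}. Finally, over $\CC((\hbar))$ there is a local description of the Ext groups between quantized Lagrangians \cite{GS}. It is supported on their intersection and has no contribution from infinity.

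\section{Fixed Points at Infinity}

Put $N=2n$. We identify $A_n$ with $\CC[y]$ equipped with the Moyal product $a\ast b=ab+\frac12\{a,b\}+\cdots$, and let $V$ be the span of the $y^j$. The known linear case reads as follows.

\begin{theorem}[AFLS]
If $g\in Sp(V)$ is diagonalizable, then $HH^\bullet(A_n,A_ng)$ is one-dimensional and lies in degree $\rank(1-g)$.
\end{theorem}

To go further we recall the classical limit \cite{Ts}, \cite{BK}. Let $\Bbbk$ be an algebraically closed field of characteristic $p>2$. The Weyl algebra $A_\Bbbk$ over $\Bbbk$ is Azumaya and free of rank $p^N$ over its center. The map
$$
f=\sum c_\alpha y^\alpha\;\longmapsto\; f^{(p)}=\sum c_\alpha^p\,y^{p\alpha}
$$
is a ring isomorphism from the commutative ring $\Bbbk[y]$ onto the center. All irreducible representations have dimension $p^n$, so they stay irreducible under pullback by an endomorphism $g$ of $A_\Bbbk$. Hence $g$ preserves the center, and there is a unique polynomial map $\phi$ of $\Bbbk^N$ such that
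\begin{equation}\label{cl}
g\big(f^{(p)}\big)=(f\circ\phi)^{(p)}\qquad\forall f\in\Bbbk[y]\,.
\end{equation}
Its degree is at most $\deg g=\max_j\deg g(y^j)$.

Now let $g$ be an endomorphism of $A_n$. We call a polynomial map $\phi$ of $\CC^N$ a \emph{classical limit} of $g$ if both are defined over a finitely generated ring $R\subset\CC$ and their reductions $g_s$, $\phi_s$ satisfy (\ref{cl}) for a Zariski dense set of closed points $s\in\Spec R$. Reductions are always taken over an algebraic closure $\Bbbk$ of the residue field. By Chevalley's theorem the property persists when $R$ is enlarged.

A classical limit always exists. Indeed, let $g$ be defined over $R_0$. The maps attached to its reductions have bounded degree, so their coefficients give closed points of one affine space over $R_0$. Some irreducible component $\Spec R$ of the closure of these points dominates $\Spec R_0$. Extend $R_0\subset\CC$ to an embedding of $R$ and take the tautological map over $R$. We do not need uniqueness, as our results hold for every classical limit.

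Write $y=(\qq,\pp)$ with $[\pp_a,\qq_b]=\delta_{ab}$. An automorphism is \emph{tame} if it is a product of linear symplectic maps and shears
$$
\sigma_f:\quad \qq\mapsto\qq\,,\qquad \pp\mapsto\pp-f'(\qq)\,,
$$
where $f'$ is the gradient of a polynomial $f$. Its classical limit is unique and is obtained by reading the same product in commuting variables \cite[Sec.~7]{BK}.

Let $E$ be the total space of the bundle $\cO(-1)^{\oplus N}$ over $\PP^N$. Its points are the classes
$$
(t,X,\eta)\sim(\lambda t,\lambda X,\lambda^{-1}\eta)\,,\qquad (t,X)\in\CC^{1+N}\setminus 0\,,\quad\eta\in\CC^N\,.
$$
The open set $t\neq0$ is an affine space with coordinates $x=X/t$ and $\xi=t\eta$. Let $\Delta\simeq\PP^N$ be the zero section and let $\Gamma_\phi\subset E$ be the closure of the graph $\xi=\phi(x)-x$. The \emph{extended fixed locus} is
$$
Z_\phi=\Gamma_\phi\cap\Delta\subset\PP^N\,.
$$
Its affine part is the fixed set of $\phi$. If $|(t,X)|=1$, then $|\eta|=|\xi|\sqrt{1+|x|^2}$. So its points at infinity are the limits of sequences $x_i\to\infty$ with $|x_i|\,|\phi(x_i)-x_i|\to0$.

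Since $\Delta$ is complete, the intersection number $\Gamma_\phi\cdot\Delta$ is defined. The multiplicity of an isolated fixed point $a\in\CC^N$ is $\mu_a=\dim\cO_a/(\phi^1-x^1,\ldots,\phi^N-x^N)$. We put $\mu=\sum\mu_a$, summing over all isolated fixed points, and set $\dim\varnothing=-1$.

\begin{theorem}\label{main}
Let $g$ be any endomorphism of $A_n$ and let $\phi$ be a classical limit of $g$. The numbers $h^l=\dim HH^l(A_n,A_ng)$ are finite, and:
\begin{itemize}
\item[(a)] $h^l=0$ unless $2n-\dim Z_\phi\leq l\leq 2n$;
\item[(b)] $\sum_l(-1)^lh^l=\Gamma_\phi\cdot\Delta$;
\item[(c)] $h^{2n}\geq\mu$;
\item[(d)] if $\phi$ satisfies (\ref{mal}), then $h^{2n}=\mu$ and all other $h^l$ vanish.
\end{itemize}
For every $n\geq2$ and $\varepsilon>0$, assertion {\rm(d)} becomes false if the factor $|x|$ in (\ref{mal}) is replaced by $|x|^{1+\varepsilon}$.
\end{theorem}

Assertions (a)--(d) are proved in Section \ref{sec:log}, and the last one in Example \ref{Ex}. For linear $g$, the locus $Z_\phi$ is the closure of the fixed subspace and the lower bound in (a) is $\rank(1-g)$.

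\begin{remark}
For $c\in\CC^N$, the endomorphism $y^j\mapsto g(y^j)-c^j$ has classical limit $\phi-c$. The polynomial map $\phi-\mathrm{id}$ is proper over a dense Zariski open set, and for $c$ in this set $\phi-c$ satisfies (\ref{mal}). Thus for generic $c$ the cohomology lies in degree $2n$ and its dimension is the topological degree of $\phi-\mathrm{id}$.
\end{remark}

\begin{remark}
The number in (b) can be found by counting points. Let $d_i$ be the number of points on the graph $\xi=\phi(x)-x$ at which $i$ generic linear combinations of $1,x^j$ and $N-i$ generic linear combinations of $1,\xi^k,x^j\xi^k$ vanish. On the projective completion of the bundle $E$ these two linear systems have no base points. If $\alpha$ and $\beta$ are their classes, then $\Delta$ is cut out by the $N$ sections $\eta^k$ of class $\beta-\alpha$. By Bertini's theorem,
$$
\Gamma_\phi\cdot\Delta=\sum_{i=0}^N(-1)^i\binom Ni d_i\,.
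$$
\end{remark}

\section{Explicit Cocycles}

Let $M$ be any $A_n$-bimodule. We use the Hochschild differential
\begin{align*}
(\partial f)(a_0,\ldots,a_r)=a_0f(a_1,\ldots,a_r)&+\sum_{l=1}^r(-1)^lf(\ldots,a_{l-1}\ast a_l,\ldots)\\
&+(-1)^{r+1}f(a_0,\ldots,a_{r-1})a_r\,.
\end{align*}
The operators $\delta_vm=vm-mv$, $v\in V$, commute. Their Koszul complex has terms $K^r(M)=\mathrm{Hom}(\Lambda^rV,M)$. We view its elements as constant $M$-valued forms on $V$. With $z=z_jy^j$ denoting a point of $V$, the differential is $\delta=dz_j\wedge\delta_{y^j}$. The Koszul resolution $A_n\otimes\Lambda^\bullet V\otimes A_n$ maps to the bar resolution by antisymmetrization, so
$$
(\rho f)(v_1,\ldots,v_r)=\sum_{\varsigma}\mathrm{sgn}(\varsigma)\,f(v_{\varsigma(1)},\ldots,v_{\varsigma(r)})
$$
is a quasi-isomorphism from the Hochschild complex to $K^\bullet(M)$; see \cite{AFLS}, \cite{Pi}.

For $\kappa\in K^r(M)$ consider the form $\zeta_\kappa=e^z\kappa\,e^{-z}=e^{\delta_z}\kappa$, whose coefficients are formal power series in $z$. Define a cochain $\tau_\kappa$ by
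\begin{equation}\label{tau}
\tau_\kappa(e^{v_1},\ldots,e^{v_r})=\Big(\int_{[0,\,v_1,\,v_1+v_2,\,\ldots,\,v_1+\cdots+v_r]}\zeta_\kappa\Big)\,(e^{v_1}\ast\cdots\ast e^{v_r})\,.
\end{equation}
The integral is taken term by term over the oriented simplex with the listed vertices, and both sides are formal series in the $v_i\in V$. This determines $\tau_\kappa$, because the Taylor coefficients of $e^v$ form a basis of $A_n$. Formula (\ref{tau}) is an instance of van Est integration. It is modelled on the iterated homotopies of \cite{SS}, with $\zeta_\kappa$ in the role of the Gaussian forms used there.

\begin{proposition}\label{coc}
We have $\partial\tau_\kappa=\tau_{\delta\kappa}$ and $\rho\tau_\kappa=\kappa$. Hence $\kappa\mapsto\tau_\kappa$ is a quasi-isomorphism, and every Hochschild class is represented by a cocycle (\ref{tau}).
\end{proposition}

\begin{proof}
Evaluate $\partial\tau_\kappa$ on $e^{v_0},\ldots,e^{v_r}$. We have
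$$
e^u\ast e^v=e^{\frac12\{u,v\}}e^{u+v}\,,\qquad e^{v_0}\zeta_\kappa(z)=\zeta_\kappa(z+v_0)e^{v_0}\,.
$$
So every term is an integral of $\zeta_\kappa$ followed by the common factor $e^{v_0}\ast\cdots\ast e^{v_r}$. The $l$-th integral is over the $l$-th face of the simplex $[0,v_0,\ldots,v_0+\cdots+v_r]$ and has sign $(-1)^l$. Since $d\zeta_\kappa=\zeta_{\delta\kappa}$, Stokes' formula gives the first identity.

The integral in (\ref{tau}) equals $\kappa(v_1,\ldots,v_r)/r!$ plus terms of total degree greater than $r$. Thus $\tau_\kappa(v_1,\ldots,v_r)=\kappa(v_1,\ldots,v_r)/r!$, which gives the second.
\end{proof}

For $M=A_ng$ we have $\zeta_\kappa=e^z\ast\kappa\ast g(e^{-z})$, and the last factor in (\ref{tau}) acts through $g$. In degree $2n$ every $\kappa$ is closed, and the cohomology is the quotient of $A_n$ by the span of all $a\ast m-m\ast g(a)$. Theorem \ref{main}(c) therefore provides at least $\mu$ linearly independent $g$-twisted traces.

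\section{Logarithmic de Rham Complex}\label{sec:log}

Let $M=A_ng$. Define operators $x^j$ and $\nabla_k$ on $M$ by
$$
x^jm=\tfrac12\big(y^j\ast m+m\ast g(y^j)\big)\,,\qquad \delta_{y^j}=\pi^{jk}\nabla_k\,.
$$
They satisfy $[x^j,x^k]=[\nabla_j,\nabla_k]=0$ and $[\nabla_k,x^j]=\delta^j_k$. So $M$ is a module over the algebra $D$ of differential operators on $\mathbb{A}^N$, it is generated by $1$, and $K^\bullet(M)$ is isomorphic to its de Rham complex. The subspaces of polynomials of degree at most $i\deg g$ are compatible with the Bernstein filtration of $D$ and have dimension $O(i^N)$. Hence $M$ is holonomic.

The cohomology of $K^\bullet(M)$ does not commute with reduction modulo $p$, even for $g=1$. We first replace this complex by one on $\PP^N$ whose cohomology does.

Let $\jmath:U_0=\mathbb{A}^N\to\PP^N$ be the inclusion and $H$ the hyperplane at infinity. On the standard chart $U_j$, $1\leq j\leq N$, use the coordinates $t=1/x^j$ and $u^k=x^k/x^j$, $k\neq j$. The sheaf $\cT$ of vector fields tangent to $H$ has the commuting basis $\theta=t\partial_t$, $\partial_{u^k}$ on this chart. Another basis is $t^{-1}\nabla_1,\ldots,t^{-1}\nabla_N$. We may therefore identify
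$$
E=\Spec\,\Sym\cT\,,\qquad \xi^j=\text{the symbol of }-\delta_{y^j}\,.
$$

Let $\cD\subset\jmath_\ast D$ be the subalgebra generated by $\cO$ and $\cT$. For the order filtration, $\gr\cD=\Sym\cT$. On $U_j$ we have $t\cD=\cD t$ and $\cD/t\cD=W[\theta]$, where $W$ is the Weyl algebra on $u,\partial_u$ and $\theta$ is central. A $\cD$-module $\cM$ has a de Rham complex $\DR\cM=\Lambda^\bullet\cT^\vee\otimes\cM$, placed in degrees $0,\ldots,N$. On each chart this is the Koszul complex of the commuting basis of $\cT$. These definitions make sense over any ring containing $1/2$, with $D$ given by generators and relations.

Set $\cM^{\ell}=(\cD\cdot1)(\ell H)\subset\jmath_\ast M$. These are coherent $\cD$-modules extending $M$, and their union is $\jmath_\ast M$.

\begin{lemma}\label{lattice}
On each $U_j$, $j\geq1$, the module $\cM^\ell/t\cM^\ell$ is finitely generated over $W$. For large $\ell$,
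$$
\mathbb{H}^\bullet(\PP^N,\DR\cM^\ell)\simeq HH^\bullet(A_n,A_ng)\,.
$$
\end{lemma}

\begin{proof}
The module $\jmath_\ast M$ is holonomic. By the existence of $b$-functions for sections of holonomic modules (\cite{Ka}, \cite[Thm.~5.1.2]{SST}), on each $U_j$ there is a monic polynomial $b$ with
\begin{equation}\label{bf}
b(\theta)\cdot1\in t\cD\cdot1\,.
\end{equation}
Since $\theta$ is central modulo $t$ and $\theta t^{-\ell}=t^{-\ell}(\theta-\ell)$, the operator $b(\theta+\ell)$ kills the cyclic $W[\theta]$-module $\cM^\ell/t\cM^\ell=\cM^\ell/\cM^{\ell-1}$. This gives the first claim.

For large $\ell$ we have $b(\ell)\neq0$. Then $\theta$ is invertible on this quotient, so its de Rham complex is acyclic. Hence $\DR\cM^\ell\to\DR\jmath_\ast M$ is a quasi-isomorphism for large $\ell$. As $U_0$ is affine, the hypercohomology of the target is the cohomology of $K^\bullet(M)$.
\end{proof}

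Fix such an $\ell$. Choose a finitely generated ring $R\subset\CC$ containing $1/2$, over which $g$, $\phi$ and the relations (\ref{bf}) are defined. The same construction over $R$ gives a module $\cM_R$, and $\cM_R\otimes_R\CC=\cM^\ell$ by flatness. Write $\cM_s$ for its reduction at a closed point $s$. On $U_0$ it equals $A_\Bbbk g_s$.

\begin{lemma}\label{spread}
After inverting a nonzero element of $R$, the following hold at every closed point $s$.
\begin{itemize}
\item[(i)] $\dim\mathbb{H}^l(\PP^N_\Bbbk,\DR\cM_s)=h^l<\infty$ for all $l$.
\item[(ii)] On each $U_j$, $j\geq1$, multiplication by $t$ is injective on $\cM_s$, and $Q=\cM_s/t\cM_s$ is a finitely generated $W_\Bbbk$-module of projective dimension at most $N-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply generic freeness to the associated graded modules. We may then assume that $\cM_R$ and $Q_R=\cM_R/t\cM_R$ are flat over $R$.

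(i) Choose a good filtration $F_\bullet\cM_R$ and filter the de Rham complex by $\Lambda^r\cT^\vee\otimes F_{i+r}\cM_R$. The associated graded complex is the Koszul complex of $\cT$ acting on $\gr\cM_R$. Its cohomology sheaves are coherent over $\Sym\cT$ and killed by $\cT$, so they are coherent on $\PP^N_R$. Its hypercohomology is therefore finitely generated over $R$. The filtration is exhaustive and bounded below, so the same holds for $\DR\cM_R$.

Localize $R$ to make these modules free. The \v{C}ech complex of $\DR\cM_R$ for the standard cover is now a bounded complex of flat modules with free cohomology. Its cohomology commutes with base change both to $\CC$ and to $\Bbbk$.

(ii) Over the fraction field of $R$, the algebra $W$ has global dimension $N-1$ \cite{Ro}. So the $(N-1)$-st syzygy of the finitely generated $W_R$-module $Q_R$ becomes projective after inverting an element of $R$. By flatness of $Q_R$, the resulting projective resolution stays exact after reduction, and $t$ stays injective.
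\end{proof}

We localize $R$ further to preserve the classical data. Let $\Gamma_R\subset E_R$ be the closure of the graph. We may assume that $\Gamma_R$ and its divisor over $H$ are flat over $R$. The fibre of $\Gamma_R$ at $s$ is then $\Gamma_{\phi_s}$, and its intersection number with $\Delta$ does not depend on $s$. We may also assume that $\Gamma_R\cap\Delta$ has fibres of constant dimension, and that the isolated fixed points extend to an open and closed part of the fixed scheme which is finite and flat of degree $\mu$. Thus
\begin{equation}\label{data}
\Gamma_{\phi_s}\cdot\Delta=\Gamma_\phi\cdot\Delta\,,\qquad\dim Z_{\phi_s}=\dim Z_\phi\,,\qquad\mu(\phi_s)\geq\mu\,.
\end{equation}
By density, some remaining closed point $s$ satisfies (\ref{cl}). We fix it and work over $\Bbbk$.

The $p$-curvature gives a ring homomorphism $\iota$ from $\Sym\cT$ to the center of $\cD$. It sends a function $f$ to $f^p$ and a vector field $v$ to $v^p-v^{[p]}$, where $v^{[p]}$ is the $p$-th power of $v$ as a derivation. On $U_0$ this is standard \cite[Sec.~1.3]{BMR}, and it extends over $H$ because
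\begin{equation}\label{iota}
\iota(\nabla_k)=\nabla_k^p\,,\qquad\iota(\partial_{u^k})=\partial_{u^k}^p\,,\qquad\iota(\theta)=\theta^p-\theta\,.
\end{equation}
The algebra $\cD$ is finite over the image of $\iota$. Through $\iota$, the module $\cM_s$ becomes a coherent sheaf on $E$, which we denote by $\cS$.

The map $(x,\xi)\mapsto(x+\xi/2,\xi)$ extends to the automorphism
$$
(t,X,\eta)\mapsto(t,X+t^2\eta/2,\eta)
$$
of $E$, which fixes $\Delta$ pointwise. Let $\Gamma'$ be the image of $\Gamma_{\phi_s}$. It has the same intersection scheme and the same intersection number with $\Delta$ as $\Gamma_{\phi_s}$.

\begin{proposition}\label{CM}
The sheaf $\cS$ is Cohen--Macaulay with support $\Gamma'$. Over $U_0$ it is a free $\cO_{\Gamma'}$-module of rank $p^N$.
\end{proposition}

\begin{proof}
Left and right multiplications commute. By (\ref{cl}), the operators $\iota(x^j)$ and $\iota(\xi^j)$ therefore act on $A_\Bbbk g_s$ as multiplication by the central elements
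$$
\big(\tfrac12(y^j+\phi_s^j)\big)^{(p)}\qquad\text{and}\qquad(\phi_s^j-y^j)^{(p)}\,.
$$
Since $A_\Bbbk$ is free of rank $p^N$ over its center, the claim over $U_0$ follows. The operator $\iota(t)=t^p$ is injective, so no component of the support lies over $H$. Thus the support is $\Gamma'$.

It remains to show that $\cS$ has depth at least $N$ at a closed point $a\in\Gamma'$ lying over $H\cap U_j$. Let $C\subset\Sym\cT(U_j)$ be the polynomial ring in the $2N-2$ variables $u^k,\partial_{u^k}$. Through $\iota$, the algebra $W_\Bbbk$ is a free $C$-module of finite rank. By Lemma \ref{spread}(ii), $Q$ is a finite $C$-module of projective dimension at most $N-1$. By the Auslander--Buchsbaum formula, it has depth at least $N-1$ at the maximal ideal of $C$ below $a$. A regular sequence there stays regular on the further localization $Q_a$, so $\operatorname{depth}Q_a\geq N-1$.

The module $\cS/\iota(t)\cS=\cM_s/t^p\cM_s$ is filtered by the quotients $t^i\cM_s/t^{i+1}\cM_s$, $0\leq i<p$. Each is isomorphic to $Q$ as a sheaf on $E$, because the image of $\iota$ is central. Hence $\cS/\iota(t)\cS$ has depth at least $N-1$ at $a$, and $\cS$ has depth at least $N$.
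\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)--(d)]
By Lemma \ref{spread}(i) we may compute with $\DR\cM_s$. Since $\iota$ has central image, this is a complex of coherent sheaves on $E$, whose terms are locally direct sums of copies of $\cS$.

(a) Let $J$ be the ideal of $\Delta$. By (\ref{iota}), on each chart the generators of $J$ act as polynomials without constant term in the operators defining the Koszul complex. So they act by zero on cohomology, and the cohomology sheaves are supported on $\Gamma'\cap\Delta=Z_{\phi_s}$.

Let $L^\bullet$ be the complex of sections over a chart. Its cohomology is $J$-torsion, so there is a spectral sequence of local cohomology
$$
H^i_J(L^r)\;\Longrightarrow\;H^{i+r}(L^\bullet)\,.
$$
By Proposition \ref{CM}, the left side vanishes for $i<N-\dim Z_\phi$. Hence the cohomology sheaves, and with them the hypercohomology, vanish in degrees below $N-\dim Z_\phi$. Also $h^l=0$ for $l>N$, since $K^\bullet(M)$ has length $N$.

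(b) For a coherent sheaf $\cG$ on $E$ put
$$
I(\cG)=\sum_i(-1)^i\chi\big(\Delta,\mathcal{T}\!or^E_i(\cG,\cO_\Delta)\big)\,.
$$
This is the Euler characteristic of the hypercohomology of the Koszul complex $\Lambda^\bullet\cT\otimes\cG$. If the support of $\cG$ has dimension at most $N$ and $[\cG]$ denotes its $N$-cycle, then
\begin{equation}\label{RR}
I(\cG)=[\cG]\cdot\Delta\,.
\end{equation}
This follows from Riemann--Roch \cite[Thm.~18.3]{Fu}: the Riemann--Roch class of $\cG$ is $[\cG]$ plus cycles of smaller dimension, and these pull back to zero on $\Delta$.

Take $\cG=\gr\cM_s$ for a good filtration, and let $\mathrm{Fr}$ be the absolute Frobenius of $E$. For $v\in\cT$ the symbol of $\iota(v)$ is $v^p$. So if $\cT$ is given degree $p$, then $\gr\cS=\mathrm{Fr}_\ast\cG$. This sheaf is killed by the leading forms of the annihilator of $\cS$. Its support thus lies in the conical limit of $\Gamma'$ and has dimension at most $N$, and the same holds for $\cG$. The function field of an $N$-dimensional variety has degree $p^N$ over its $p$-th powers, so $[\mathrm{Fr}_\ast\cG]=p^N[\cG]$.

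Filter the Koszul complex of $\cS$ by $\Lambda^r\cT\otimes F_{i-pr}\cM_s$. The associated graded is the Koszul complex of $\mathrm{Fr}_\ast\cG$. Its hypercohomology is finite-dimensional, and the filtration is exhaustive and bounded below. Hence $I(\cS)=I(\mathrm{Fr}_\ast\cG)$. By (\ref{RR}) and Proposition \ref{CM}, this says
$$
p^N\,\Gamma'\cdot\Delta=p^N\,[\cG]\cdot\Delta\,.
$$
On the other hand, the associated graded of $\DR\cM_s$ is the Koszul complex of $\cG\otimes\det\cT^\vee$, shifted by the even number $N$. Therefore
$$
\sum_l(-1)^lh^l=I(\cG\otimes\det\cT^\vee)=[\cG]\cdot\Delta=\Gamma'\cdot\Delta=\Gamma_\phi\cdot\Delta\,.
$$

(c) The hypercohomology is a direct sum over the connected components of $Z_{\phi_s}$. An isolated fixed point $a$ of $\phi_s$ is such a component. Its summand is the Koszul cohomology of $\nabla_1,\ldots,\nabla_N$ on the stalk $\cS_a$. By the argument in (a), it lies in degree $N$.

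For $1\leq e_k\leq p$, let $\chi(e_1,\ldots,e_N)$ be the Euler characteristic of the Koszul complex of $\nabla_1^{e_1},\ldots,\nabla_N^{e_N}$ on $\cS_a$. It is defined, since the cohomology is finitely generated and killed by $J$. The exact triangle of cones for a composition of two operators shows that $\chi$ is additive in each $e_k$. Thus $\chi(p,\ldots,p)=p^N\chi(1,\ldots,1)$.

By Proposition \ref{CM}, the complex for $(p,\ldots,p)$ consists of $p^N$ copies of the Koszul complex of the regular sequence $\phi_s^j-y^j$ in the local ring at $a$. So $\chi(p,\ldots,p)=p^N\mu_a$, and the summand at $a$ has dimension $\mu_a$. Now sum over $a$ and use (\ref{data}).

(d) Condition (\ref{mal}) says that $Z_\phi$ does not meet $H$. Then $Z_\phi$ is finite. The variety $\Gamma_\phi$ is smooth along it, so $\Gamma_\phi\cdot\Delta=\mu$. Apply (a) and (b).
\end{proof}

\section{Special Automorphisms and Smash Products}

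We start with affine automorphisms $g(v)=g_0v+\beta(v)$, where $g_0\in Sp(V)$ is arbitrary and $\beta\in V^\ast$. Put
$$
V^g=\ker(1-g_0)\,,\qquad r_g=\rank(1-g_0)\,,\qquad\Lambda_g=\Lambda^{r_g}(V/V^g)^\ast\,.
$$
We regard the line $\Lambda_g$ as a subspace of $K^{r_g}(A_ng)$ consisting of forms with scalar values. The corresponding affine map has a fixed point exactly when $\beta$ vanishes on $V^g$. Unlike in the diagonalizable case, $r_g$ may be odd.

\begin{proposition}\label{aff}
If $g$ has no fixed point, then $HH^\bullet(A_n,A_ng)=0$. Otherwise the inclusion of $\Lambda_g$ into $K^\bullet(A_ng)$ is a quasi-isomorphism. The cohomology is then spanned by the $r_g$-cocycle (\ref{tau}) with
$$
\zeta_\kappa=e^{\,z-g(z)-\frac12\{z,g(z)\}}\,\kappa\,,\qquad0\neq\kappa\in\Lambda_g\,.
$$
\end{proposition}

\begin{proof}
We follow the Koszul method of \cite{AFLS}. The Moyal formula gives
$$
\delta_vm=(v-g(v))\,m+\tfrac12\{v+g_0v,m\}\,.
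$$
For $v\in V^g$ this is $\{v,m\}-\beta(v)m$. If $\beta(v)\neq0$, this operator is invertible and the complex is acyclic.

Otherwise the operators $\delta_v$, $v\in V^g$, are constant vector fields. By the polynomial Poincar\'e lemma, their Koszul cohomology lies in degree zero and equals $\Sym V'$, where $V'=(V^g)^\perp=\mathrm{Im}(1-g_0)$. Let $v_1,\ldots,v_{r_g}$ span a complement of $V^g$. On $\Sym V'$, the operator $\delta_{v_i}$ is multiplication by $(1-g_0)v_i$ plus terms of lower degree, and the vectors $(1-g_0)v_i$ form a basis of $V'$. Filtering by degree, we see that the only remaining cohomology is the constant in top degree. It is represented by $\Lambda_g$. Finally, $e^z\ast e^{-g(z)}$ is the stated exponential.
\end{proof}

\begin{theorem}\label{smash}
Let $G$ be any group of affine automorphisms of $A_n$, regarded as a discrete group. Let $S_r$ be the set of $g\in G$ that have a fixed point and satisfy $r_g=r$. Then
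$$
HH^l(A_n\rtimes G,A_n\rtimes G)\simeq\bigoplus_{r=0}^{2n}H^{l-r}\Big(G,\bigoplus_{g\in S_r}\Lambda_g\Big)\,,
$$
where $h\in G$ maps $\Lambda_g$ to $\Lambda_{hgh^{-1}}$ through its linear part.
\end{theorem}

\begin{proof}
Put $B=A_n\rtimes G$. The enveloping algebra $B^e$ is free over its subalgebra $A_n^e\rtimes G$, with $G$ embedded diagonally, and $B$ is induced from the module $A_n$. So $HH^\bullet(B,B)=\mathrm{Ext}^\bullet_{A_n^e\rtimes G}(A_n,B)$.

The differential of the Koszul resolution involves only the elements $v\otimes1-1\otimes v$, which do not change when a constant is added to $v$. Hence this resolution is $G$-equivariant, with $G$ acting on $\Lambda^\bullet V$ through linear parts. Tensor it with a free resolution $P_\bullet$ of the trivial $G$-module. This shows that $HH^\bullet(B,B)$ is the cohomology of $\mathrm{Hom}_G(P_\bullet,K^\bullet(B))$.

By Proposition \ref{aff}, the sum of the lines $\Lambda_g$, $g\in\bigcup_rS_r$, is a quasi-isomorphic subcomplex of $K^\bullet(B)=\bigoplus_gK^\bullet(A_ng)$. It is $G$-stable and has zero differential. The formula follows.
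\end{proof}

If $G$ is finite, each $V/V^g$ is symplectic and the centralizer of $g$ acts trivially on $\Lambda_g$. We then recover the description by class functions in \cite{AFLS}, \cite{SS}.

Next consider a shear $\sigma_f$. Here $\delta_{\qq_a}=-\partial/\partial\pp_a$, and the Koszul cohomology of these operators is $\CC[\qq]$ in degree zero. On this space $\delta_{\pp_a}=\partial_a+\partial_af$. Therefore
\begin{equation}\label{shear}
HH^l(A_n,A_n\sigma_f)\simeq H^l\big(\Omega^\bullet(\CC^n),d+df\big)\,,
\end{equation}
where $\Omega^\bullet$ denotes polynomial forms. Dimca and Saito \cite{DS} proved that for every nonconstant polynomial $f$ on $\CC^n$ and generic $c\in\CC$,
\begin{equation}\label{ds}
H^l\big(\Omega^\bullet(\CC^n),d+df\big)\simeq\tilde H^{l-1}(f^{-1}(c),\CC)\,.
\end{equation}

For $n=1$ the ordinary fixed points give the complete answer.

\begin{theorem}\label{plane}
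Let $g$ be any automorphism of $A_1$, with classical limit $\phi$. If $\phi$ has no fixed point, then $HH^\bullet(A_1,A_1g)=0$. Otherwise all irreducible components of the fixed scheme have the same codimension $r$, and
$$
HH^\bullet(A_1,A_1g)\simeq HH^r(A_1,A_1g)\simeq\CC^\nu\,,
$$
where $\nu$ is the number of components counted with multiplicities.
\end{theorem}

\begin{proof}
By the theorems of Jung, Dixmier and Makar-Limanov, all automorphisms of $A_1$ are tame, and $g\mapsto\phi$ is an anti-isomorphism onto the group of area-preserving polynomial automorphisms of $\CC^2$; see \cite[Sec.~1.1 and Thm.~1]{BK}. The assertion is invariant under conjugation. By \cite[Sec.~2]{FM}, $\phi$ is conjugate either to a triangular map or to a composition of H\'enon maps $(u,v)\mapsto(v,P(v)-cu)$ with $\deg P\geq2$, $c\neq0$. Both classes are stable under conjugation by scalars, so the conjugating map can be taken to preserve area.

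For a composition of H\'enon maps, the leading forms of $\phi$ and $\phi^{-1}$ are nonzero multiples of $(0,v^e)$ and $(u^e,0)$, with $e\geq2$. Suppose that $\phi(x_i)-x_i$ stays bounded while $x_i\to\infty$. A limit direction of the $x_i$ is also one of the $\phi(x_i)$, and it must be a zero of both leading forms. This is impossible. So (\ref{mal}) holds and Theorem \ref{main}(d) applies.

Now let $\phi(u,v)=(\lambda u+c,\lambda^{-1}v+P(u))$. If $\lambda\neq1$, then $\phi-\mathrm{id}$ is an automorphism of the plane. If $\lambda=1$ and $c\neq0$, then $|\phi(x)-x|\geq|c|$. In both cases (\ref{mal}) holds again.

There remain the shears $\sigma_f$, for which we use (\ref{shear}). If $f'=0$, we get $\CC$ in degree zero. Otherwise $\partial+f'$ is injective on $\CC[\qq]$ with cokernel of dimension $\deg f'$. The fixed scheme $f'(u)=0$ consists of $\deg f'$ lines, counted with multiplicities.
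\end{proof}

A composition of H\'enon maps of degree $e$ has $e$ fixed points counted with multiplicities \cite[Thm.~3.1]{FM}. For the corresponding $g$ we thus get $\dim HH^2(A_1,A_1g^k)=e^k$ for all $k\geq1$.

\begin{example}\label{Ex}
We finish the proof of Theorem \ref{main} using polynomials of Broughton's type \cite{Br}. Let $n=2$, write $\qq=(u,v)$, and take $g=\sigma_f$ with
$$
f=u+u^mv\,,\qquad f'=(1+mu^{m-1}v,\;u^m)\,,\qquad m\geq2\,.
$$
We have $|\phi(x)-x|=|f'(u,v)|$. This never vanishes, so $\phi$ has no fixed point and $\mu=0$. Moreover, at every point either $|1+mu^{m-1}v|\geq\frac12$ or $|u|^m\geq(2m|v|)^{-m/(m-1)}$. Hence
$$
|\phi(x)-x|\geq c_m\,(1+|x|)^{-1-\frac1{m-1}}
$$
for some $c_m>0$. For large $m$, condition (\ref{mal}) therefore holds with $|x|^{1+\varepsilon}$ in place of $|x|$.

For $c\neq0$, the fibre $f=c$ is the curve $v=(c-u)/u^m$, which is isomorphic to $\CC\setminus0$. By (\ref{shear}) and (\ref{ds}),
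$$
HH^\bullet(A_2,A_2g)\simeq HH^2(A_2,A_2g)\simeq\CC\,.
$$
So the conclusion of (d) fails, and this class comes entirely from infinity. Along any sequence violating (\ref{mal}) we have $u\to0$, so $Z_\phi$ lies in a projective plane inside $H$. The bound in (a) is thus attained as well.

For $n>2$, let $g$ act by $-1$ on the remaining generators. The estimate persists, there is still no fixed point, and the K\"unneth formula gives a nonzero class of degree $2n-2$.
\end{example}

\appendix
\section{Topological Interpretation in the Tame Case}\label{A}

For tame automorphisms, the classical device of discrete generating functions gives all the cohomology groups. For a polynomial $f$ on $\CC^n$ define
$$
\psi_f:\quad\qq\mapsto\pp\,,\qquad\pp\mapsto-\qq-f'(\pp)\,.
$$
We have $\psi_f=\psi_0\sigma_f$ and $\psi_0^4=1$, and $Sp(V)$ is generated by $\psi_0$ and the shears with quadratic $f$. So every tame automorphism can be written as $g=\psi_{f_1}\cdots\psi_{f_m}$ with $m\geq3$. Its discrete action is the nonconstant polynomial
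$$
S=\sum_{i\in\mathbb{Z}/m}\big(w_i\cdot w_{i+1}+f_i(w_{i+1})\big)\,,\qquad w_i\in\CC^n\,.
$$

\begin{proposition}
For generic $c\in\CC$ and all $l$,
$$
HH^l(A_n,A_ng)\simeq\tilde H^{\,l+(m-2)n-1}\big(S^{-1}(c),\CC\big)\,.
$$
\end{proposition}

\begin{proof}
Let $B_f=\CC[w,w']\,\mathbf{e}$ with $\mathbf{e}=e^{w\cdot w'+f(w')}$. Let $\qq,\pp$ act on the left as $w,\partial_w$ and on the right as $w',-\partial_{w'}$. Then $B_f$ is freely generated by $\mathbf{e}$ as a left module, and
$$
\mathbf{e}\,\qq=\pp\,\mathbf{e}\,,\qquad\mathbf{e}\,\pp=-(\qq+f'(\pp))\,\mathbf{e}\,.
$$
Thus $B_f\simeq A_n\psi_f$ and $B_{f_1}\otimes_{A_n}\cdots\otimes_{A_n}B_{f_m}\simeq A_ng$.

On $B_{f_1}\otimes_\CC\cdots\otimes_\CC B_{f_m}$ consider the Koszul complex $L^\bullet$ of the $2mn$ commuting operators
$$
w_{i+1}-w_i'\,,\qquad\partial_{w_{i+1}}+\partial_{w_i'}\,,\qquad i\in\mathbb{Z}/m\,.
$$
For fixed $i<m$, the corresponding $2n$ operators compute $\mathrm{Tor}^{A_n}$ of two adjacent factors. By freeness, their cohomology lies in degree $2n$ and is the tensor product over $A_n$. The operators with $i=m$ then give $K^\bullet(A_ng)$. Hence
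$$
H^{l+2n(m-1)}(L^\bullet)\simeq HH^l(A_n,A_ng)\,.
$$
Alternatively, the $mn$ operators $w_{i+1}-w_i'$ form a regular sequence with quotient $\CC[w_1,\ldots,w_m]e^S$, on which the other operators act as the partial derivatives. Hence $H^{k+mn}(L^\bullet)\simeq H^k(\Omega^\bullet(\CC^{mn}),d+dS)$. Compare the degrees and apply (\ref{ds}).
\end{proof}

\end{document}
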